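# Simple masas: from operator-valued weights to conditional expectations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A maximal abelian subalgebra $A$ of a von Neumann algebra $M$ is simple if $A\vee JAJ$ is maximal abelian on $L^2(M)$. The known criteria for the existence of such subalgebras rely on a finite trace or on a conditional expectation. We prove that, if $M$ has separable predual and contains an abelian subalgebra of multiplicity at most $m$ admitting a normal faithful semi-finite operator-valued weight, then $M$ contains a masa of multiplicity at most $m$ admitting a normal faithful conditional expectation. There is no restriction on the type of $M$, and for semi-finite $M$ the hypothesis on the weight is automatic. In particular, a $II_1$ factor $P$ has a simple masa if and only if $P\bar\otimes B(\ell^2)$ has one.

## 1. Introduction

**1.1.** The multiplicity of an abelian subalgebra $A$ of a von Neumann algebra $M$ is the least number of vectors which generate $L^2(M)$ as an $A$-bimodule. A maximal abelian subalgebra (masa) of multiplicity one is called simple. Cartan subalgebras are simple [FM], and the question whether every factor has a simple masa goes back to Ambrose and Singer. Ge [G] answered it negatively with the free group factors. Dykema [D] showed that these factors have no abelian subalgebra of finite multiplicity, and Stefan [S] treated their subfactors of finite index.

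**1.2.** Popa [P] characterized the $II_1$ factors having a simple masa by an approximation property for finite partitions. He showed that this class is stable under finite amplifications and inductive limits. Krogager and Vaes [KV] found members of the class which have no Cartan subalgebra.

**1.3.** These results do not decide the question for factors of type $II_\infty$. A masa of $P\bar\otimes B(\ell^2)$ may contain no non-zero finite projection, and it then gives no masa in any finite corner. This extra freedom does matter in the neighbouring problem for injective subalgebras. By Longo's theorem [L], every infinite factor with separable predual has an injective subfactor over which the standard bimodule is irreducible, whereas this fails in $L(\mathbb F_n)$ for large $n$ [GP].

One case is understood through groupoids. The functions on the unit space of a principal measured groupoid form a simple masa of its von Neumann algebra. This masa carries an operator-valued weight, but in general no normal conditional expectation. The existence of countable sections ([FHM], [R]) allows one to replace it, up to amplification, by a Cartan subalgebra.

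**1.4.** We show here that such a replacement is always possible, although in general there is neither a groupoid nor a section (6.2):

*If a von Neumann algebra with separable predual has an abelian subalgebra of multiplicity at most $m$ admitting a normal faithful semi-finite operator-valued weight, then it has a masa of multiplicity at most $m$ admitting a normal faithful conditional expectation.*

Consequently, the least multiplicity of an abelian subalgebra is the same in a $II_1$ factor and in its infinite amplification (6.4). The existence problem in type $II_\infty$ is thus equivalent to the one in type $II_1$. In type $III$, subalgebras without operator-valued weight are not covered (6.6).

**1.5.** The masa is built from an increasing sequence of finite partitions, as in [P]. The state is perturbed at each step, as in Haagerup's construction in [H3]. To obtain the partitions, we derive from the given subalgebra a field of projections which almost commute with the state, but not with one another. We draw a sparse random sample from this field, make it orthogonal, and repeat. A related idea, simulating a measurement by projective measurements with a fixed probability of success, occurs in finite-dimensional quantum information theory [KO].

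**1.6.** The plan is the following.

Chapter 2 expresses multiplicity in terms of finite partitions and gives two commutator inequalities.

Chapter 3 constructs the fields of projections; the weight is used only there.

Chapter 4 contains the random orthogonalization.

Chapter 5 combines the two in order to refine a given partition.

Chapter 6 passes to the limit and gives the theorem and its consequences.

## 2. Preliminaries

We fix here the notations about standard forms (2.1) and partitions (2.2). We then define a quantity which detects multiplicity (2.3, 2.4), and prove two inequalities (2.5). Throughout, $M$ is a von Neumann algebra with separable predual, subalgebras are unital von Neumann subalgebras, and $m\geq1$ is a fixed integer.

### 2.1. Standard form [H1], [T]

Let $H=L^2(M)$, with conjugation $J$ and positive cone $H_+$. For $x,y\in M$ and $\zeta\in H$, we write $x\zeta y=xJy^*J\zeta$ and $[x,\zeta]=x\zeta-\zeta x$. Then $J(x\zeta y)=y^*(J\zeta)x^*$.

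A vector $\xi\in H_+$ is cyclic if and only if it is separating; we then call it faithful. Let $\varphi=\langle\,\cdot\,\xi,\xi\rangle$, with modular operator $\Delta$ and modular group $\sigma$. If $x$ is entire for $\sigma$, then
$$Jx\xi=\sigma_{-i/2}(x^*)\xi,\qquad x\xi=\xi\,\sigma_{i/2}(x).$$
A projection $p$ belongs to the centralizer $M^\varphi$ if and only if $[p,\xi]=0$.

Random operators and fields of operators are Borel maps for the strong topology. This class is stable under products, adjoints and bounded Borel functional calculus. Expectations and integrals are taken weakly.

### 2.2. Partitions

A partition is a finite set $\mathcal P$ of non-zero projections of $M$ with sum $1$. We put
$$\Pi_{\mathcal P}\zeta=\sum_{p\in\mathcal P}p\zeta p .$$
This is an orthogonal projection of $H$. It preserves $H_+$, and it decreases when $\mathcal P$ is refined.

If $\xi\in H_+$ is faithful, so is $\Pi_{\mathcal P}\xi$. Indeed, suppose $x\Pi_{\mathcal P}\xi=0$, and let $p\in\mathcal P$. Then $xp\xi p=0$, so the support $q\le p$ of $px^*xp$ satisfies $q\xi q=0$. As $\langle q\xi q,\xi\rangle=\|\Delta^{1/4}q\xi\|^2$, we get $q=0$. Hence $x=0$.

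### 2.3. The defect of a tuple

For a tuple $\eta=(\eta_1,\dots,\eta_n)$ of vectors in a Hilbert space, we write $\|\eta\|^2=\sum_j\|\eta_j\|^2$. Operators act on tuples entry by entry. A scalar matrix $c$ acts by $(c\eta)_j=\sum_lc_{jl}\eta_l$. These two actions commute.

Let $\rho(\eta)$ be the squared distance from $\eta$ to the set of tuples whose entries span a space of dimension at most $m$. Then
$$\rho(\eta)=\min\{\|c\eta\|^2:\ c\in M_n(\mathbb C)\text{ a projection of rank}\geq n-m\}.$$
Indeed, for such a $c$, the entries of $(1-c)\eta$ span a space of dimension at most $m$. Conversely, if the entries of $\eta'$ do so, then $c\eta'=0$ for some such $c$, and $\|c\eta\|\le\|\eta-\eta'\|$.

We shall use the following facts.

(a) The function $\rho^{1/2}$ is $1$-Lipschitz, and $\rho$ does not increase when entries are deleted.

(b) If $\int T_z^*T_z\,d\mu(z)\le T^*T$, then $\int\rho(T_z\eta)\,d\mu(z)\le\rho(T\eta)$. In particular, $\rho(T\eta)$ depends only on $T^*T$ and $\eta$.

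Fact (a) follows from the definition. For (b), use for every $z$ a projection $c$ which is optimal for $T\eta$.

For a partition $\mathcal P$ and a tuple $\eta$ in $H$, the defect is
$$D(\mathcal P,\eta)=\sum_{p,p'\in\mathcal P}\rho(p\eta p')\le\|\eta\|^2 .$$
It does not increase when $\mathcal P$ is refined, and $D(\mathcal P,\cdot)^{1/2}$ is $1$-Lipschitz.

### 2.4. Lemma

*Let $Z$ be an abelian von Neumann algebra on a separable Hilbert space $K$, generated by an increasing sequence of finite partitions $\mathcal Z_n$. The following are equivalent:*

*(i) $K$ is generated by $m$ vectors as a $Z$-module;*

*(ii) $\sum_{z\in\mathcal Z_n}\rho(z\eta)\to0$ for every tuple $\eta$ in $K$;*

*(iii) $Z'$ does not contain $m+1$ non-zero, orthogonal, equivalent projections.*

*Proof.* Assume (i), with generators $\zeta_1,\dots,\zeta_m$. We can approximate $\eta$ by a tuple $\eta'$ with entries in $\sum_k\operatorname{span}(\mathcal Z_n)\zeta_k$, for $n$ large. For $z\in\mathcal Z_n$, the entries of $z\eta'$ lie in the span of the $z\zeta_k$. The sum in (ii) is therefore at most $\|\eta-\eta'\|^2$, which gives (ii).

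If (iii) fails, take partial isometries $v_0,\dots,v_m$ in $Z'$ with the same initial space and orthogonal ranges. Let $\zeta$ be a unit vector in that initial space, and put $\eta_j=v_j\zeta$. The entries of $z\eta$ are orthogonal, each of norm $\|z\zeta\|$, so $\rho(z\eta)=\|z\zeta\|^2$. The sum in (ii) equals $1$ for every $n$, and (ii) fails.

Assume (iii). The algebra $Z'$ is of type $I$, and its homogeneous summands have degree at most $m$. So $1$ is a sum of $m$ abelian projections $f_k\in Z'$, some possibly zero. Each $Zf_k$ is maximal abelian on $f_kK$ and hence has a cyclic vector. This gives (i). ∎

### 2.5. Lemma

*Let $\xi\in H$ with $J\xi=\xi$.*

*(i) For $a\in M_+$, we have*
$$\int_0^\infty\|[1_{(t,\infty)}(a),\xi]\|^2dt\le2\,\|[a^{1/2},\xi]\|\,\|a^{1/2}\xi\|.$$

*(ii) If $x\in M$ and $\theta\in H$ are such that $x^*\theta$ is fixed by $J$, then*
$$\|[\,|x|,\xi]\|\le2\|x\xi-\theta\|.$$

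*Proof.* Part (i) is Connes' joint distribution argument [C]. Let $\nu$ be the joint spectral measure, at $\xi$, of left and right multiplication by $a$. The left-hand side equals $\int|\lambda-\lambda'|\,d\nu$. Write $|\lambda-\lambda'|=|\sqrt\lambda-\sqrt{\lambda'}|(\sqrt\lambda+\sqrt{\lambda'})$ and apply the Cauchy–Schwarz inequality.

Part (ii) is a variant of the Araki–Yamagami inequality [AY]. Let $x=uh$ be the polar decomposition, and let $L$, $R$ be left and right multiplication by $h$. Put $\zeta=u^*(x\xi-\theta)$. Then $L\zeta=L^2\xi-x^*\theta$, and applying $J$ gives $RJ\zeta=R^2\xi-x^*\theta$. Therefore
$$(L+R)(L-R)\xi=L\zeta-RJ\zeta .$$
Let $F=L/(L+R)$ and $G=R/(L+R)$, both taken to be $0$ on $\ker(L+R)$. These are contractions. As $L-R$ also vanishes on $\ker(L+R)$, we get $(L-R)\xi=F\zeta-GJ\zeta$, which gives the result. ∎

## 3. Almost central fields of projections

We use the Connes cocycle to pass from the weight to an arbitrary faithful vector (3.2). The outcome (3.3) is a field of projections which almost commute with this vector and have small defect.

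### 3.1. Notations

From here to the end of 6.1, we assume:

**(W)** *There are an abelian subalgebra $A\subset M$ of multiplicity at most $m$ and a normal faithful semi-finite weight $\psi$ on $M$ whose modular group fixes $A$ pointwise.*

Let $\mathcal E_n$ be an increasing sequence of partitions generating $A$. By 2.4, applied to $A\vee JAJ$, we have $D(\mathcal E_n,\eta)\to0$ for every tuple $\eta$.

Let $\xi\in H_+$ be faithful, with $\varphi$ and $\sigma$ as in 2.1, and let $u_t=(D\psi:D\varphi)_t$. Thus $u_{t+t'}=u_t\sigma_t(u_{t'})$, and $u_t\sigma_t(a)u_t^*=a$ for $a\in A$.

For $R>0$, let $\gamma(t)=c_Re^{-t^2/R^2}$, with $c_R>0$ chosen so that $2\pi\|\gamma\|_2^2=1$. Define $\kappa\geq0$ by
$$\kappa^2=2\pi\|\gamma(\cdot+i/2)-\gamma\|_2^2 .$$
Since $\gamma(t+i/2)=\gamma(t)e^{(1/4-it)/R^2}$, we have $\kappa\to0$ as $R\to\infty$. For $s\in\mathbb R$ and $z\in\mathbb C$, put
$$y_s(z)=\int_{\mathbb R}\gamma(t-z)e^{-ist}u_t\,dt,\qquad y_s=y_s(0),\qquad \tilde y_s=y_s(-i/2).$$
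The element $y_s(z)\in M$ is entire in $z$ and norm continuous in $s$, and $\|y_s\|\le\|\gamma\|_1$.

### 3.2. Lemma

*With the notations of 3.1:*

*(i) for $\zeta\in H$, we have $\int\|y_s\zeta\|^2ds=\|\zeta\|^2$ and $\int\|(y_s-\tilde y_s)\zeta\|^2ds=\kappa^2\|\zeta\|^2$;*

*(ii) for every projection $e\in A$, the vector $y_s^*e\tilde y_s\xi$ is fixed by $J$.*

*Proof.* Part (i) is Plancherel's formula for $H$-valued functions.

The cocycle identity gives $u_t\sigma_t(y_s(z))=e^{ist}y_s(z+t)$. Put $x=y_s^*e\tilde y_s$. As $\sigma_t(e)=u_t^*eu_t$, we obtain
$$\sigma_t(x)=y_s(t)^*\,e\,y_s(t-i/2).$$
So $x$ is entire, with $\sigma_z(x)=y_s(\bar z)^*e\,y_s(z-i/2)$. In particular $\sigma_{i/2}(x)=x^*$. By 2.1, $Jx\xi=\sigma_{-i/2}(x^*)\xi=x\xi$. ∎

### 3.3. Proposition

*Assume (W). Let $\xi\in H_+$ be faithful, let $(p_i)_{i\in I}$ be a partition commuting with $\xi$, let $\eta$ be a tuple in $H$, and let $\varepsilon>0$. Then there exist a finite measure space $(X,\mu)$ and fields of projections $q_i(z)\le p_i$ $(z\in X)$ such that, with $h_i=\int q_i\,d\mu$:*

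*(i) $h_i\le p_i$, and $\|h_i^{1/2}\zeta h_k^{1/2}\|^2\geq\frac12\|\zeta\|^2$ for every $\zeta$ in the span of the entries of $p_i\eta p_k$;*

*(ii) $\sum_i\int\|[q_i(z),\xi]\|^2d\mu(z)\le\varepsilon$;*

*(iii) $\sum_{i,k}\iint\rho\big(q_i(z)\,\eta\,q_k(z')\big)\,d\mu(z)\,d\mu(z')\le\varepsilon$.*

*Proof.* We choose successively the parameter $R$ of 3.1, a number $S>0$ and an integer $n$. Let
$$X=\mathcal E_n\times[-S,S]\times(0,\|\gamma\|_1^2),$$
with the product of counting measure and Lebesgue measures. For $z=(e,s,t)$, put
$$x_{i,e,s}=e\,y_s\,p_i,\qquad q_i(z)=1_{(t,\infty)}\big(|x_{i,e,s}|^2\big).$$
Integration in $t$ gives $\int q_i(e,s,t)\,dt=|x_{i,e,s}|^2$.

*Choice of $R$.* Put $\theta_{i,e,s}=e\tilde y_sp_i\xi$. As $p_i$ commutes with $\xi$, we have
$$x_{i,e,s}^*\theta_{i,e,s}=p_i(y_s^*e\tilde y_s\xi)p_i ,$$
and this vector is fixed by $J$, by 3.2(ii). So 2.5 gives
$$\int\|[q_i(e,s,t),\xi]\|^2dt\le4\,\|e(y_s-\tilde y_s)p_i\xi\|\,\|ey_sp_i\xi\| .$$
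Sum over $i$ and $e$, and integrate in $s$. By the Cauchy–Schwarz inequality and 3.2(i), the left-hand side of (ii) is at most $4\kappa\|\xi\|^2$, whatever $S$ and $n$ are. We fix $R$ so that (ii) holds.

*Choice of $S$.* We have $h_i=p_i\big(\int_{-S}^Sy_s^*y_s\,ds\big)p_i$. This operator does not depend on $n$, and it increases to $p_i$ as $S\to\infty$, by 3.2(i). Condition (i) involves finitely many finite-dimensional spaces, so it holds for $S$ large.

*Choice of $n$.* By 2.3(b),
$$\iint\rho\big(q_i(e,s,t)\,\eta\,q_k(e',s',t')\big)\,dt\,dt'\le\rho\big(x_{i,e,s}\,\eta\,x_{k,e',s'}^*\big).$$
Hence the left-hand side of (iii) is at most
$$\sum_{i,k}\int_{-S}^S\int_{-S}^SD\big(\mathcal E_n,\;y_sp_i\,\eta\,p_ky_{s'}^*\big)\,ds\,ds' .$$
The integrand is bounded independently of $n$ and tends to $0$ pointwise (3.1). So (iii) holds for $n$ large. ∎

## 4. Random orthogonalization

We turn a sample of projections of total mass $\alpha$ into an orthogonal family. The gain obtained in chapter 5 will be of order $\alpha^2$, so the exponent $3$ in (iii) below is essential. From now on, $C=11000$ and $0<\alpha\le1/100$.

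### 4.1. Proposition

*Let $p\in M$ be a projection, and let $\xi\in H$ satisfy $\xi=J\xi=p\xi p$. Let $v_1,\dots,v_L$ be independent random projections under $p$ such that*
$$\mathbb E\,v_l\le\frac\alpha L\,p,\qquad\mathbb E\|[v_l,\xi]\|^2\le\frac{\alpha^4}L\|\xi\|^2 .$$
*Then, after enlarging the probability space, there exist random partial isometries $w_1,\dots,w_L$ in $pMp$ whose initial projections $r_l=w_l^*w_l$ are pairwise orthogonal and which satisfy, with $r_0=p-\sum_{l\geq1}r_l$:*

*(i) $\mathbb E\sum_{l\geq1}r_l\le4\alpha p$;*

*(ii) $\mathbb E\sum_{l\geq1}\|(v_l-w_l)\xi\|^2\le224\,\alpha^2\|\xi\|^2$;*

*(iii) $\mathbb E\sum_{l\neq l'}\|r_l\xi r_{l'}\|^2\le C\alpha^3\|\xi\|^2$, where $l$ and $l'$ run from $0$ to $L$.*

*Proof.* We may suppose $\|\xi\|=1$. Let $t_1,\dots,t_L$ be uniformly distributed in $[1/4,3/4]$, independent of one another and of the $v_l$. Define recursively
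$$f_l=\sum_{1\le l'<l}r_{l'},\qquad g_l=p-f_l,\qquad b_l=g_lv_lg_l,$$
$$r_l=1_{(t_l,\infty)}(b_l),\qquad w_l=v_lg_l\,b_l^{-1/2}r_l .$$
Then $w_l^*w_l=r_l\le g_l$, so the $r_l$ are orthogonal. Moreover $r_l\le4b_l$. As $v_l$ is independent of $g_l$, we have $\mathbb E\,b_l\le\alpha p/L$. This proves (i), and gives $\mathbb E\|f_l\xi\|^2\le4\alpha$.

We now fix $l$ and omit it from the notation. By independence,
$$\mathbb E\|vf\xi\|^2\le\frac{4\alpha^2}L,\qquad\mathbb E\|f\xi v\|^2\le\frac{4\alpha^2}L .$$
We have $b-b^2=gvfvg$ and $fvg\xi=f[v,\xi]+f\xi v-fvf\xi$. Therefore
$$\mathbb E\langle(b-b^2)\xi,\xi\rangle=\mathbb E\|fvg\xi\|^2\le\frac{3(\alpha^4+8\alpha^2)}L\le\frac{27\alpha^2}L.\tag{1}$$
Next, $v-w=vf+vg(1-b^{-1/2}r)$. Since $1/4\le t\le3/4$, functional calculus gives
$$|vg(1-b^{-1/2}r)|^2=(b^{1/2}-r)^2\le4(b-b^2).$$
So $\mathbb E\|(v-w)\xi\|^2\le(8+216)\alpha^2/L$, which proves (ii).

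For (iii), put $g_{L+1}=r_0$ and
$$u=\mathbb E\sum_{l=1}^L\|r_l\xi g_{l+1}\|^2\le1 .$$
The left-hand side of (iii) equals $2u$. For each $l$, we have $\mathbb E\|f_l\xi g_l\|^2\le u$, because $g_l\le g_{l'+1}$ when $l'<l$.

Fix $l$ again, and put $\xi'=g\xi g$. Then $\|[r,\xi']\|^2=2\|r_l\xi g_{l+1}\|^2$, and
$$[b,\xi']=g[v,\xi]g-gvf\xi g+g\xi fvg .$$
The last two terms are exchanged by $J$, up to sign. By independence,
$$\mathbb E\|[b,\xi']\|^2\le\frac{3(\alpha^4+2\alpha u)}L.\tag{2}$$

Let $\nu$ be the joint spectral measure, at $\xi'$, of left and right multiplication by $b$. It is carried by $[0,1]^2$ and does not depend on $t_l$. The mean of $\|[r,\xi']\|^2$ over $t_l$ is $\int\pi\,d\nu$, where $\pi(\lambda,\lambda')$ is the probability that $t_l$ lies between $\lambda$ and $\lambda'$.

We have $\pi\le2|\lambda-\lambda'|$. If $\pi\neq0$, the segment joining $\lambda$ to $\lambda'$ meets $[1/4,3/4]$, and then $|\lambda-\lambda'|+\sqrt{\lambda(1-\lambda)}\geq1/4$. So, in all cases,
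$$\pi(\lambda,\lambda')\le8|\lambda-\lambda'|^2+8|\lambda-\lambda'|\sqrt{\lambda(1-\lambda)} .$$
Now $\int|\lambda-\lambda'|^2d\nu=\|[b,\xi']\|^2$ and $\int\lambda(1-\lambda)\,d\nu=\|fvg\xi g\|^2\le\|fvg\xi\|^2$. Using (1), (2) and the Cauchy–Schwarz inequality, and summing over $l$, we obtain
$$2u\le24(\alpha^4+2\alpha u)+72\,\alpha\sqrt{\alpha^4+2\alpha u}.$$
Here $48\alpha u\le u/2$, and
$$72\,\alpha\sqrt{\alpha^4+2\alpha u}\le72\alpha^3+72\,\alpha\sqrt{2\alpha u}\le72\alpha^3+\frac u2+5184\alpha^3 .$$
Hence $u\le5257\alpha^3$, which proves (iii). ∎

## 5. Refinement of a partition

One random refinement removes a proportion $\alpha^2/4$ of the defect, while moving the reference vector very little (5.2). Repeating it makes the defect arbitrarily small (5.3).

### 5.1. Definitions

Let $\xi\in H_+$ be faithful. A tuple $\eta$ is *dominated* by $\xi$ if
$$\|x\eta\|\le\|x\xi\|\quad\text{and}\quad\|\eta x^*\|\le\|x\xi\|\qquad(x\in M).$$
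It is *off-diagonal* for a partition $\mathcal P$ if $\Pi_{\mathcal P}\eta=0$; it is then off-diagonal for every refinement of $\mathcal P$. We put
$$U(\mathcal P)=\|\xi-\Pi_{\mathcal P}\xi\|^2=\sum_{p\neq p'}\|p\xi p'\|^2 .$$

### 5.2. Proposition

*Assume (W). Let $\xi\in H_+$ be a faithful unit vector, let $\mathcal P$ be a partition, and let $\eta$ be a tuple which is dominated by $\xi$ and off-diagonal for $\mathcal P$. Then there is a random refinement $\mathcal P'$ of $\mathcal P$, taking finitely many values, such that:*

*(i) $\mathbb E\,U(\mathcal P')\le U(\mathcal P)+C\alpha^3$;*

*(ii) $\mathbb E\,D(\mathcal P',\eta)\le(1-\alpha^2/4)\,D(\mathcal P,\eta)+C\alpha^2\big(\alpha+U(\mathcal P)\big)$.*

*Proof.* The mean of a bounded random vector in $\mathbb R^2$ is a finite convex combination of its values. So we may ignore the requirement that $\mathcal P'$ take finitely many values.

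Write $\mathcal P=(p_i)_{i\in I}$ and $\xi_i=p_i\xi p_i$. By 2.2, the vector $\sum_i\xi_i$ is faithful, so every $\xi_i$ is non-zero. Apply 3.3 to this vector, with $\varepsilon=\alpha^3\min_i\|\xi_i\|^2$.

Choose an integer $L\geq\mu(X)$. Let $v_{i,l}$ $(i\in I,\ 1\le l\le L)$ be independent random projections: $v_{i,l}$ equals $q_i(z)$, with $z$ drawn from the sub-probability measure $\alpha\mu/L$, and equals $0$ with the remaining probability. Then
$$\mathbb E\,v_{i,l}=\frac\alpha L\,h_i\le\frac\alpha L\,p_i,\qquad\mathbb E\|[v_{i,l},\xi_i]\|^2\le\frac{\alpha^4}L\|\xi_i\|^2 .$$
Apply 4.1 to $p_i$ and $\xi_i$, independently for the different $i$. We get partial isometries $w_{i,l}$ and projections $r_{i,l}$. Let $\mathcal P'$ consist of the non-zero $r_{i,l}$, for $i\in I$ and $0\le l\le L$. Since
$$U(\mathcal P')=U(\mathcal P)+\sum_i\sum_{l\neq l'}\|r_{i,l}\,\xi_i\,r_{i,l'}\|^2,$$
assertion (i) follows from 4.1(iii). In the rest of the proof, $l$ and $l'$ run from $1$ to $L$.

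*The error of orthogonalization.* Put $d_i=\mathbb E\sum_l|v_{i,l}-w_{i,l}|^2\in p_iMp_i$. By 4.1(i), $d_i\le10\alpha p_i$. Decompose $p_i\xi=\xi_i+\sum_{k\ne i}p_i\xi p_k$. Using 4.1(ii) for the first term and the norm bound for the others, we get
$$\sum_i\|d_i^{1/2}\xi\|^2\le224\alpha^2+10\alpha\,U(\mathcal P).$$
For $i\neq k$, put
$$\delta_{ik}=\mathbb E\sum_{l,l'}\|v_{i,l}\,\eta\,v_{k,l'}-w_{i,l}\,\eta\,w_{k,l'}^*\|^2 .$$
We have $v\eta v'-w\eta w'^*=(v-w)\eta v'+w\eta(v'-w')^*$, and the operators attached to $i$ are independent of those attached to $k$. Hence
$$\delta_{ik}\le2\alpha\|d_i^{1/2}\eta p_k\|^2+8\alpha\|p_i\eta d_k^{1/2}\|^2 .$$
As $\eta$ is dominated by $\xi$, this yields
$$\sum_{i\neq k}\delta_{ik}\le2240\,\alpha^3+100\,\alpha^2U(\mathcal P).\tag{3}$$

*The gain.* Fix $i\neq k$. Choose a projection $c$ as in 2.3 such that $\zeta=c(p_i\eta p_k)$ satisfies $\|\zeta\|^2=\rho(p_i\eta p_k)$. Let $D'_{ik}$ be the sum of the $\rho(r\eta r')$ over all $r,r'\in\mathcal P'$ with $r\le p_i$ and $r'\le p_k$. When $r=r_{i,0}$ or $r'=r_{k,0}$, we use the bound $\rho(r\eta r')\le\|r\zeta r'\|^2$. This gives
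$$D'_{ik}\le\|\zeta\|^2-\sum_{l,l'}\|w_{i,l}\,\zeta\,w_{k,l'}^*\|^2+\sum_{l,l'}\rho(w_{i,l}\,\eta\,w_{k,l'}^*).\tag{4}$$
By 3.3(i),
$$\mathbb E\sum_{l,l'}\|v_{i,l}\,\zeta\,v_{k,l'}\|^2=\alpha^2\|h_i^{1/2}\zeta h_k^{1/2}\|^2\geq\frac{\alpha^2}2\|\zeta\|^2 .$$
We use the inequality $\|a\|^2\geq\frac12\|b\|^2-\|a-b\|^2$, and the fact that $c$ is a contraction commuting with left and right multiplications. It follows that the first sum in (4) has expectation at least $\frac{\alpha^2}4\|\zeta\|^2-\delta_{ik}$.

Let $\varepsilon_{ik}$ be the $(i,k)$ term of 3.3(iii). Then $\mathbb E\sum_{l,l'}\rho(v_{i,l}\eta v_{k,l'})=\alpha^2\varepsilon_{ik}$. By 2.3(a), the second sum in (4) has expectation at most $2\alpha^2\varepsilon_{ik}+2\delta_{ik}$. Therefore
$$\mathbb E\,D'_{ik}\le(1-\alpha^2/4)\,\rho(p_i\eta p_k)+2\alpha^2\varepsilon_{ik}+3\delta_{ik}.$$
The blocks with $i=k$ contribute nothing, because $p_i\eta p_i=0$. Summing over $i\ne k$, and using (3) and $\sum\varepsilon_{ik}\le\alpha$, we obtain (ii). ∎

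### 5.3. Theorem

*Assume (W). Let $\xi\in H_+$ be faithful, let $\mathcal P$ be a partition commuting with $\xi$, let $\eta$ be any tuple which is off-diagonal for $\mathcal P$, and let $\varepsilon>0$. Then there is a refinement $\mathcal Q$ of $\mathcal P$ such that*
$$D(\mathcal Q,\eta)<\varepsilon\qquad\text{and}\qquad\|\xi-\Pi_{\mathcal Q}\xi\|<\varepsilon .$$

*Proof.* We may suppose $\|\xi\|=1$. The vectors $x\xi$, with $x$ entire, are dense in $H$. As $\mathcal P\subset M^\varphi$, the set of these vectors is stable under $1-\Pi_{\mathcal P}$. By the Lipschitz property of $D^{1/2}$, we may therefore suppose that the entries of $\eta$ are of this form. For such a vector and $y\in M$, 2.1 gives
$$\|yx\xi\|\le\|\sigma_{i/2}(x)\|\,\|y\xi\|,\qquad\|x\xi y^*\|\le\|x\|\,\|y\xi\| .$$
After rescaling $\eta$, we may thus suppose that it is dominated by $\xi$. Then $D(\mathcal P,\eta)\le1$ and $U(\mathcal P)=0$.

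Apply 5.2 successively $N=\lceil\alpha^{-5/2}\rceil$ times, at each step to each of the finitely many partitions obtained so far. At every step, $\mathbb E\,U\le CN\alpha^3\le2C\alpha^{1/2}$. The final random partition $\mathcal Q$ therefore satisfies
$$\mathbb E\,U(\mathcal Q)\le2C\alpha^{1/2},\qquad\mathbb E\,D(\mathcal Q,\eta)\le(1-\alpha^2/4)^N+4C\big(\alpha+2C\alpha^{1/2}\big).$$
Both bounds tend to $0$ with $\alpha$. It remains to take $\alpha$ small, and a value of $\mathcal Q$ at which $U+D$ does not exceed its expectation. ∎

## 6. Masas with expectation

Theorem 5.3 gives an abelian subalgebra with expectation whose multiplicity is controlled away from the diagonal (6.1). Its relative commutant is then of type $I$, and this allows us to treat the diagonal part (6.2). The semi-finite case follows (6.3, 6.4).

### 6.1. Proposition

*Assume (W), and let $p\in M$ be a projection different from $0$ and $1$. There exist a faithful vector $\xi_\infty\in H_+$ and an increasing sequence of partitions $\mathcal P_n$ commuting with $\xi_\infty$, with $\mathcal P_1=\{p,1-p\}$, having the following property. If $B_0$ is the algebra generated by the $\mathcal P_n$ and $\Pi=\inf_n\Pi_{\mathcal P_n}$, then the algebra $(B_0\vee JB_0J)(1-\Pi)$ on $(1-\Pi)H$ satisfies the conditions of 2.4.*

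*Proof.* Let $\xi\in H_+$ be faithful. Let $(\eta_j)$ be a dense sequence in $H$ in which every term is repeated infinitely often.

Suppose that $\mathcal P_n$ has been constructed, and put $\xi_n=\Pi_{\mathcal P_n}\xi$. This vector is faithful (2.2), so we can choose $x_{n,j}\in M$ with $\|x_{n,j}\xi_n-\eta_j\|<1/n$ for $j\le n$. By 5.3, applied to $\xi_n$, there is a refinement $\mathcal P_{n+1}$ of $\mathcal P_n$ such that
$$D\big(\mathcal P_{n+1},\,((1-\Pi_{\mathcal P_n})\eta_j)_{j\le n}\big)<\frac1n,\qquad\|\xi_{n+1}-\xi_n\|\le\frac{2^{-n}}{1+\max_{j\le k\le n}\|x_{k,j}\|}.$$

The vector $\xi_\infty=\Pi\xi=\lim\xi_n$ belongs to $H_+$ and commutes with every $\mathcal P_n$. For $j\le n$, we have
$$\|x_{n,j}\xi_\infty-\eta_j\|\le\frac1n+2^{1-n}.$$
So $\xi_\infty$ is cyclic, hence faithful.

The projection $\Pi$ belongs to $B_0\vee JB_0J$, and $1-\Pi_{\mathcal P_n}\to1-\Pi$ strongly. By 2.3(a), we get $D(\mathcal P_n,\eta)\to0$ for every tuple $\eta$ of vectors $(1-\Pi)\eta_j$ with distinct indices. By density, the same holds for every tuple in $(1-\Pi)H$. This is condition 2.4(ii). ∎

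### 6.2. Theorem

*Let $M$ be a von Neumann algebra with separable predual, and let $m\geq1$. The following are equivalent:*

*(i) there are an abelian subalgebra $A\subset M$ of multiplicity at most $m$ and a normal faithful semi-finite operator-valued weight from $M$ to $A$;*

*(ii) there is an abelian subalgebra of multiplicity at most $m$ contained in the centralizer of a normal faithful semi-finite weight on $M$;*

*(iii) there are a masa $B\subset M$ of multiplicity at most $m$ and a normal faithful conditional expectation from $M$ onto $B$.*

*Proof.* Clearly (iii) implies (i). Let $T$ be an operator-valued weight as in (i), and let $\omega$ be a normal faithful state on $A$. By [H2], the modular group of $\omega\circ T$ restricts on $A$ to that of $\omega$, which is trivial. So (i) implies (ii).

Assume (ii), which is hypothesis (W). Condition (ii) passes to direct summands of $M$, condition (iii) passes to finite direct sums, and an abelian algebra satisfies (iii). So we may suppose that $M$ has no abelian direct summand. By the type decomposition, there is then a projection $p$ such that $p$ and $1-p$ both have central support $1$.

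Apply 6.1, and put $\varphi=\langle\,\cdot\,\xi_\infty,\xi_\infty\rangle$ and $Q=B_0'\cap M$. We have $B_0\subset M^\varphi$, so $Q$ is globally invariant under the modular group of $\varphi$. By Takesaki's theorem [T], this group restricts to the modular group of $\varphi|_Q$, and $\overline{Q\xi_\infty}$ is the standard bimodule of $Q$.

For $x\in M$, we have $\Pi_{\mathcal P_n}x\xi_\infty=\big(\sum_{q\in\mathcal P_n}qxq\big)\xi_\infty$, and every weak limit point of the operators in parentheses belongs to $Q$. As $\Pi$ fixes $Q\xi_\infty$, we get
$$\Pi H=\overline{Q\xi_\infty}\cong L^2(Q).$$

The algebra $Q$ acts on $(1-\Pi)H$ by left multiplication, and commutes there with $B_0\vee JB_0J$. This action is faithful, because $(1-\Pi)H$ contains $pH(1-p)$ and $(1-p)Hp$, and both $p$ and $1-p$ have central support $1$. By 6.1 and 2.4(iii), $Q$ does not contain $m+1$ non-zero, orthogonal, equivalent projections. So $Q$ is a direct sum of algebras of type $I_k$, with $k\le m$.

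Let $h$ be the density of $\varphi|_Q$ with respect to a normal faithful finite trace on $Q$. Let $B$ be a masa of $Q$ containing the spectral projections of $h$. It contains the centre of $Q$, hence $B_0$. Therefore $B'\cap M\subset Q$, and $B$ is a masa of $M$. Moreover $B\subset M^\varphi$, so there is a normal faithful conditional expectation from $M$ onto $B$.

It remains to bound the multiplicity of $B$. By [K], a masa in an algebra of type $I_k$, with $k$ finite, contains $k$ equivalent orthogonal abelian projections with sum $1$. We can thus write $Q=\bigoplus_{k\le m}M_k(C_k)$, with $C_k$ abelian, in such a way that $B$ is the diagonal subalgebra. So $\Pi H\cong L^2(Q)$ is generated as a $B$-bimodule by a single vector $\zeta_0$: take all matrix entries in the $k$-th summand equal to a cyclic vector of $L^2(C_k)$.

By 6.1, $(1-\Pi)H$ is generated by $m$ vectors $\zeta_1,\dots,\zeta_m$, already as a $B_0$-bimodule. Since $\Pi\in B\vee JBJ$, the $m$ vectors $\zeta_0+\zeta_1,\zeta_2,\dots,\zeta_m$ generate $H$ as a $B$-bimodule. This proves (iii). ∎

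### 6.3. Corollary

*Let $M$ be a semi-finite von Neumann algebra with separable predual. If $M$ has an abelian subalgebra of multiplicity at most $m$, then it has a masa of multiplicity at most $m$ which is the range of a normal faithful conditional expectation.*

*Proof.* Condition 6.2(ii) holds for a normal faithful semi-finite trace. ∎

### 6.4. Corollary

*Let $P$ be a $II_1$ factor with separable predual. Then $P\bar\otimes B(\ell^2)$ has an abelian subalgebra of multiplicity at most $m$ if and only if $P$ has a masa of multiplicity at most $m$. In particular, $P\bar\otimes B(\ell^2)$ has a simple masa if and only if $P$ has one.*

*Proof.* Put $M=P\bar\otimes B(\ell^2)$, with its usual trace $\operatorname{Tr}$.

Let $A\subset P$ be a masa for which $\zeta_1,\dots,\zeta_m$ generate $L^2(P)$. Let $\theta$ be a Hilbert–Schmidt matrix with no zero entry. Then the vectors $\zeta_k\otimes\theta$ generate $L^2(M)$ as a bimodule over the masa $A\bar\otimes\ell^\infty$.

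Conversely, let $B\subset M$ be given by 6.3. It lies in the centralizer of a normal faithful state $\operatorname{Tr}(h\,\cdot)$, so $h$ is affiliated with $B'\cap M=B$. The projections $1_{(1/n,\infty)}(h)\in B$ have finite trace and increase to $1$. As $B$ has no minimal projection, it contains a projection $e$ with $\operatorname{Tr}(e)=1$.

Then $Be$ is a masa of $eMe\cong P$. If $\zeta_1,\dots,\zeta_m$ generate $L^2(M)$ over $B$, the vectors $e\zeta_ke$ generate $eL^2(M)e=L^2(eMe)$ over $Be$. ∎

### 6.5. Example

By 6.4, every non-existence theorem for $II_1$ factors extends to their infinite amplifications, with no assumption on the position of the subalgebra. For instance, Dykema [D] proved that $L(\mathbb F_n)$, for $2\le n<\infty$, has no abelian subalgebra of finite multiplicity. The same therefore holds for $L(\mathbb F_n)\bar\otimes B(\ell^2)$.

Likewise, Popa's approximation property [P], tested in any non-zero finite corner, is necessary and sufficient for a $II_\infty$ factor with separable predual to have a simple masa.

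### 6.6. Remark

In 6.2, the subalgebra must in general be changed. For example, $L^\infty(\mathbb R)$ is a simple masa of $B(L^2(\mathbb R))$ which is not the range of a normal conditional expectation.

The weight enters the proof only through 3.2(ii), which makes the projections of 3.3 almost central. We do not know whether it can be dispensed with in type $III$, that is, whether every type $III$ factor having a simple masa has one with expectation.
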